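\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{On the $\lambda$-property of combinatorial Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_\F$ be the combinatorial Banach space of a family $\F$ of finite sets and let $X^p_\F$ be its $p$-convexification. We decide the $\lambda$-property and the uniform $\lambda$-property of Aron and Lohman for every regular family $\F$ and every $1\le p<\infty$.
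\begin{enumerate}
\item $X^p_\F$ has the $\lambda$-property exactly when $\F$ contains arbitrarily large sets.
\item In that case, if $p>1$, the property is uniform and the best constant is $1/2$.
\item Neither $X_\F$ nor $(X^p_\F)^*$ ever has the uniform $\lambda$-property.
\end{enumerate}
This answers a question of Antunes, Beanland and Chu and proves a conjecture of Beanland and Chu on the higher order Schreier spaces. Without the spreading hypothesis the situation changes: we construct compact hereditary families $\F$ for which $X_\F$ is a $(V)$-polyhedral space with the uniform $\lambda$-property.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines which of the combinatorial Banach spaces given by regular families, and which of their $p$-convexifications, have the $\lambda$-property or the uniform $\lambda$-property. All spaces are real. We write $Ba(X)$ and $S(X)$ for the unit ball and the unit sphere of $X$, and $E(X)$ for the set of extreme points of $Ba(X)$.

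\subsection{Combinatorial Banach spaces}
By a \emph{family} we always mean a hereditary collection $\F$ of finite subsets of $\nn$ that contains the singletons. For $1\le p<\infty$, the space $X^p_\F$ is the completion of $c_{00}$ under
$$\|x\|=\sup_{F\in\F}\Big(\sum_{i\in F}|x(i)|^p\Big)^{1/p},$$
and $X_\F=X^1_\F$ is the combinatorial space of $\F$ \cite{Go}. The unit vectors $(e_i)$ form a $1$-unconditional basis.

A family is \emph{compact} if it is closed in $\{0,1\}^\nn$, or equivalently if no infinite set has all its finite subsets in $\F$. It is \emph{spreading} if $\{k_1<\dots<k_n\}\in\F$ and $k_i\le l_i$ imply $\{l_1<\dots<l_n\}\in\F$. It is \emph{regular} if it is compact and spreading. We call $\F$ \emph{bounded} if $\sup_{F\in\F}|F|<\infty$. This happens exactly when $(e_i)$ is equivalent to the unit vector basis of $c_0$. The Schreier family $\mathcal S_1=\{F:|F|\le\min F\}\cup\{\emptyset\}$ and its transfinite iterates $\mathcal S_\alpha$, $0<\alpha<\omega_1$, from \cite{AA} are regular and unbounded.

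\subsection{$\lambda$-property}
Following Aron and Lohman \cite{AL}, for $x\in Ba(X)$ let
$$\lambda(x)=\sup\{\lambda\in(0,1]: x=\lambda e+(1-\lambda)y\text{ for some }e\in E(X),\ y\in Ba(X)\},$$
where $\sup\emptyset=0$. The space has the \emph{$\lambda$-property} if $\lambda(x)>0$ for all $x\in Ba(X)$, and the \emph{uniform $\lambda$-property} if $\inf_{x\in Ba(X)}\lambda(x)>0$. By \cite{ALS}, the $\lambda$-property holds if and only if each point of $Ba(X)$ is the sum of a convex series of extreme points. In particular, it implies that $Ba(X)$ is the closed convex hull of $E(X)$.

Shura and Trautman \cite{ST} established the $\lambda$-property for $X_{\mathcal S_1}$. Antunes, Beanland and Chu \cite[Theorem 3.1]{ABC} established it for all $X_{\mathcal S_\alpha}$, $0<\alpha<\omega_1$. For $p>1$ they showed that $X^p_{\mathcal S_\alpha}$ has the uniform $\lambda$-property, with $\lambda(x)\ge1/8$ on the sphere, and they asked about the $\lambda$-property for general regular families. Beanland and Chu \cite{BC} then proved that $X_{\mathcal S_1}$ and its dual fail the uniform $\lambda$-property. In \cite[Section 5]{BC} they conjectured the same for the higher order Schreier spaces and their duals, and asked whether $1/8$ can be improved. Our main result is the following.

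\begin{mainthm}\label{thmA}
Let $\F$ be a regular family and let $1\le p<\infty$.
\begin{enumerate}
\item The following are equivalent: $X^p_\F$ has the $\lambda$-property; $Ba(X^p_\F)$ is the closed convex hull of its extreme points; $\F$ is unbounded.
\item If $\F$ is unbounded and $p>1$, then $\lambda(x)\ge1/2$ for all $x\in Ba(X^p_\F)$, with equality at some point of the sphere.
\item $X_\F$ does not have the uniform $\lambda$-property.
\end{enumerate}
\end{mainthm}

Items (1) and (2) are proved in Section \ref{sec-lambda}. There we also show that they fail if either compactness or spreading is omitted. Item (3) is proved in Section \ref{sec-uniform}, for all spreading families. The argument in \cite{BC} analyses explicit vectors of $X_{\mathcal S_1}$. We show instead that the ball either has faces on which $\lambda$ can be estimated directly, or has faces shaped like pyramids over faces of the ball of another combinatorial space. Passing to such a pyramid increases $1/\lambda$ by at least one.

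\subsection{Polyhedrality}
A space is \emph{polyhedral} if the unit balls of its finite-dimensional subspaces are polytopes. It is \emph{$(V)$-polyhedral}, a stronger condition \cite{FV}, if
$$\sup\{f(x):f\in E(X^*),\ f(x)<1\}<1\quad\text{for all }x\in S(X).$$
Lindenstrauss \cite{Li} asked whether the ball of an infinite-dimensional polyhedral space can be the closed convex hull of its extreme points. De Bernardi \cite{DB} found the first example, and further ones appear in \cite{ABC,DB2}. In Section \ref{sec-poly} we obtain examples with a much stronger property. They show that spreading is also needed in Theorem \ref{thmA}(3).

\begin{mainthm}\label{thmB}
For every compact family $\G$ there are a compact family $\F$ and integers $c_1<c_2<\cdots$, with $A\in\G$ if and only if $\{c_i:i\in A\}\in\F$, such that:
\begin{enumerate}
\item the set $\frac12(E(X_\F)+E(X_\F))$ is dense in $Ba(X_\F)$;
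\item $\lambda(x)\ge1/2$ for all $x\in Ba(X_\F)$;
\item $X_\F$ is $(V)$-polyhedral;
\item for $1<p<\infty$, the space $X^p_\F$ fails the $\lambda$-property.
\end{enumerate}
\end{mainthm}

Thus each $X_{\mathcal S_\alpha}$ is isometric to a $1$-complemented subspace of a polyhedral space with the uniform $\lambda$-property. We know of no earlier infinite-dimensional polyhedral space shown to have this property. The constant in (2) is optimal, since $\lambda(0)\le1/2$ in every nonzero space.

\subsection{Dual spaces}
The spaces $X^*_{\mathcal S_\alpha}$ have the $\lambda$-property \cite[Proposition 4.3]{ABC}. The next result, proved in Section \ref{sec-dual}, completes the proof of the conjecture of Beanland and Chu.

\begin{mainthm}\label{thmC}
If $\F$ is a compact family and $1\le p<\infty$, then $(X^p_\F)^*$ does not have the uniform $\lambda$-property.
\end{mainthm}

\section{Extreme points of combinatorial spaces}\label{sec-extreme}

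For a sequence $u$ we write $u(F)=\sum_{i\in F}u(i)$. Powers, absolute values and inequalities of sequences are taken coordinatewise. The indicator of $F$ is $\one_F$, and $P_Nx=x\one_{[1,N]}$. For $x\in Ba(X^p_\F)$ put
$$\A_x=\{F\in\F:|x|^p(F)=1\}.$$
We call $x$ \emph{saturated} if every $k\in\nn$ belongs to some member of $\A_x$.

The function $\lambda$ is invariant under changes of signs. Moreover, if $x=\theta y+(1-\theta)z$ with $y,z\in Ba(X^p_\F)$ and $0<\theta\le1$, then
\begin{equation}\label{concave}
\lambda(x)\ge\theta\lambda(y).
\end{equation}
In the same situation the triangle inequality gives $\A_x\subset\A_y$. If $p>1$, strict convexity of $\ell_p$ gives in addition
\begin{equation}\label{strict}
y=x\quad\text{on every }F\in\A_x.
\end{equation}

The next two statements adapt \cite[Lemma 2.5]{BDHQ} and \cite[Section 2]{ABC} to arbitrary compact families.

\begin{lemma}\label{gap}
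Let $\F$ be compact, $1\le p<\infty$ and $x\in Ba(X^p_\F)$.
\begin{enumerate}
\item There is $\varepsilon_x>0$ with $|x|^p(F)\le1-\varepsilon_x$ for all $F\in\F\setminus\A_x$.
\item There is $N_x$ with $F\cap\supp x\subset[1,N_x]$ for all $F\in\A_x$.
\item If $0<\theta<1$, then $\lambda(x)\ge\theta\lambda(P_Nx)$ for all large $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $F\mapsto|x|^p(F)$ is continuous on $\F$, being the uniform limit of the functions $F\mapsto|P_Nx|^p(F)$. Hence $\A_x$ is compact. If $F\in\A_x$, then each $F'$ in the open set $U_F=\{F'\in\F:F'\supset F\}$ belongs to $\A_x$, and $x$ vanishes on $F'\setminus F$. So $\F\setminus\A_x$ is compact, which gives (1). Covering $\A_x$ by finitely many of the sets $U_F$ gives (2).

For (3), let $N\ge N_x$ satisfy $\|x-P_Nx\|^p\le(1-\theta)^p\varepsilon_x$, and put $w=P_Nx+(1-\theta)^{-1}(x-P_Nx)$. On members of $\A_x$ we have $w=x$. For all other $F\in\F$ we have $|w|^p(F)\le1-\varepsilon_x+\varepsilon_x$. Thus $\|w\|\le1$, and \eqref{concave} applies to $x=\theta P_Nx+(1-\theta)w$.
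\end{proof}

\begin{proposition}\label{extreme}
Let $\F$ be compact and $1\le p<\infty$. Extreme points of $Ba(X^p_\F)$ are saturated, and saturated vectors are finitely supported. If $p>1$, every saturated vector is an extreme point.
\end{proposition}

\begin{proof}
If $k$ lies in no member of $\A_x$, then $\|x\pm\delta e_k\|\le1$ for small $\delta>0$ by Lemma \ref{gap}(1). The other assertions follow from Lemma \ref{gap}(2) and \eqref{strict}.
\end{proof}

For $p=1$, saturated vectors determine finite-dimensional faces of the ball.

\begin{lemma}\label{face}
Let $\F$ be any family and let $x\in Ba(X_\F)$ be non-negative, finitely supported and saturated. Then
$$\Phi(x)=\{w\in Ba(X_\F):w(F)=1\text{ for all }F\in\A_x\}$$
is a face of $Ba(X_\F)$ containing $x$. Each $w\in\Phi(x)$ is non-negative, saturated and supported in $\supp x$. The set $\Phi(x)$ is a polytope whose vertices have rational coordinates and belong to $E(X_\F)$. In particular, $\lambda(x)>0$.
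\end{lemma}

\begin{proof}
The functionals $w\mapsto w(F)$, $F\in\F$, have norm at most one, so $\Phi(x)$ is a face. Let $w\in\Phi(x)$ and $k\in F\in\A_x$. From $1=w(F)\le|w|(F)\le1$ we get $w(k)\ge0$ and $F\in\A_w$. If $x(k)=0$, then $F\setminus\{k\}\in\A_x$ as well, so $w(k)=0$. Hence $\Phi(x)$ is a bounded subset of $\mathbb R^{\supp x}$ defined by finitely many linear constraints with integer coefficients. The remaining assertions follow.
\end{proof}

Let $u\in Ba(X_\F)$ be non-negative and finitely supported. By \emph{raising the coordinate $k$} we mean adding to $u(k)$ the number $\min\{1-u(F):k\in F\in\F\}$. The new vector is still in the ball, no set is lost from $\A_u$, and $k$ now lies in a member of $\A_u$.

We say that $\F$ has the \emph{saturation property} if for every such $u$ there is a finitely supported saturated $v\in Ba(X_\F)$ with $v\ge u$.

\begin{theorem}\label{criterion}
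Let $\F$ be compact and $1<p<\infty$. The following are equivalent:
\begin{enumerate}
\item $\F$ has the saturation property;
\item $\lambda(x)\ge1/2$ for all $x\in Ba(X^p_\F)$;
\item $X^p_\F$ has the $\lambda$-property.
\end{enumerate}
If they hold, then $\lambda(x)=1/2$ for some $x\in S(X^p_\F)$, and $X_\F$ has the $\lambda$-property.
\end{theorem}

\begin{proof}
Assume (1), and for the moment allow $p=1$. Let $x\in Ba(X^p_\F)$ be non-negative and finitely supported. Choose a saturated $v\in Ba(X_\F)$ with $v\ge x^p$, and put $w=v^{1/p}$. Then $|2x-w|\le w$, so \eqref{concave} applied to $x=\frac12w+\frac12(2x-w)$ gives $\lambda(x)\ge\lambda(w)/2$. For $p>1$ we have $\lambda(w)=1$ by Proposition \ref{extreme}. For $p=1$ we have $\lambda(w)>0$ by Lemma \ref{face}. Changes of signs and Lemma \ref{gap}(3) now give (2), as well as the $\lambda$-property of $X_\F$.

Clearly (2) implies (3). Assume (3), and let $0\le u\in Ba(X_\F)$ be supported in $[1,N]$. After raising the coordinates $1,\dots,N$, we may suppose that each of them lies in a member of $\A_u$. Write $u^{1/p}=\lambda e+(1-\lambda)y$ with $e\in E(X^p_\F)$, $\|y\|\le1$ and $\lambda>0$. By \eqref{strict}, $e=u^{1/p}$ on $[1,N]$. By Proposition \ref{extreme}, $v=|e|^p$ is as required in (1).

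Finally, let $F$ be a maximal member of $\F$ and let $x=|F|^{-1/p}\one_F$. Suppose that $x=\lambda e+(1-\lambda)y$ with $e$ extreme, $\|y\|\le1$ and $\lambda>1/2$. Then $e=x$ on $F$ by \eqref{strict}. Choose $A\in\A_e$ containing a point outside $F$. By maximality $F\not\subset A$, so $|e|^p(A\cap F)<1$ and $e$ does not vanish on $A\setminus F$. In particular $\lambda<1$. Now $y=e$ on $F$ and $y=-\frac{\lambda}{1-\lambda}e$ off $F$. Hence $|y|^p(A)>|e|^p(A)=1$, a contradiction.
\end{proof}

\section{$\lambda$-property for regular families}\label{sec-lambda}

Let $\F$ be a spreading family. For $A\in\F$ define
$$r(A)=\sup\{|H|:H\cap A=\emptyset,\ A\cup H\in\F\}\in\{0,1,\dots,\infty\}.$$
Thus $r(A)=0$ means that $A$ is maximal, and $r(\emptyset)=\infty$ means that $\F$ is unbounded. We use three facts.
\begin{itemize}
\item[(R1)] If $A\subset B\in\F$, then $r(A)\ge r(B)+|B\setminus A|$.
\item[(R2)] For $N,m\in\nn$ there is $M\ge N$ such that $A\cup H\in\F$ whenever $A\in\F$, $A\subset[1,N]$, $H\subset(M,\infty)$ and $|H|\le\min\{m,r(A)\}$.
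\item[(R3)] If $A'$ is a spread of $A\in\F$, then $r(A')\ge r(A)$.
\end{itemize}
The first is immediate. For (R2), extend each of the finitely many sets $A$ by $\min\{m,r(A)\}$ points within $\F$, take $M$ beyond all these points, and use spreading. For (R3), use (R2) to choose extensions of $A$ lying to the right of $A'$.

The next proof follows the plan of \cite[Lemma 2.5]{ABC}: first create a non-maximal set in $\A_u$, then raise finitely many coordinates. A single flat vector replaces the convex combinations special to $\mathcal S_\alpha$ that are used there.

\begin{proposition}\label{saturate}
Every unbounded spreading family has the saturation property.
\end{proposition}

\begin{proof}
Let $0\le u\in Ba(X_\F)$ be supported in $[1,N]$. We first find a finitely supported $w\ge u$ in the ball such that $\A_w$ has a non-maximal member. If $\A_u$ has one, take $w=u$. Otherwise $u(B)=1$ implies $r(B)=0$. We can therefore choose $m\in\nn$ with
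$$u(B)+r(B)/m\le1\quad\text{whenever }B\in\F,\ B\subset[1,N],\ r(B)<\infty.$$
Among the sets $A\in\F$ with $A\subset[1,N]$ and $r(A)=\infty$, which include $\emptyset$, choose one that maximizes $u(A)$. By (R2) there is $G\subset(N,\infty)$ with $|G|=m$ such that $A\cup G$ is a non-maximal member of $\F$. Put
$$w=u+\frac{1-u(A)}{m}\one_G.$$
Let $F\in\F$ and $B=F\cap[1,N]$. If $r(B)=\infty$, then $w(F)\le u(B)+1-u(A)\le1$. If $r(B)<\infty$, then $w(F)\le u(B)+r(B)/m\le1$. So $w$ is in the ball and $A\cup G\in\A_w$.

Now let $F\in\A_w$ be non-maximal. There is $M$ such that $F\cup\{k\}\in\F$, and hence $F\cup\{k\}\in\A_w$, for all $k>M$. Raising the coordinates $1,\dots,M$ of $w$ produces the required saturated vector.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(1) and (2)]
If $\F$ is unbounded, apply Proposition \ref{saturate} and Theorem \ref{criterion}. It remains to show that if $n=\max_{F\in\F}|F|$ is finite, then $Ba(X^p_\F)$ is not the closed convex hull of its extreme points.

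By Dickson's lemma, every subset of $\nn^j$ has finitely many minimal elements in the coordinatewise order. Apply this, for each $1\le j\le n$, to the $j$-element members of $\F$ written in increasing order. Let $N$ bound the entries of all the minimal elements. Since $\F$ is spreading, whether a set $F$ belongs to $\F$ depends only on $F\cap[1,N]$ and $|F|$.

Let $e\in E(X^p_\F)$. By Proposition \ref{extreme} there are $k>N$ with $e(k)=0$ and $F\in\A_e$ with $k\in F$. If $l>N$ and $l\notin F$, then $(F\setminus\{k\})\cup\{l\}\in\F$, which forces $e(l)=0$. So $e$ has at most $n-1$ nonzero coordinates beyond $N$. Take a finite set $I\subset(N,\infty)$ with $|I|n^{-1/p}>n-1$. The functional $w\mapsto w(I)$ is at most $n-1$ on $E(X^p_\F)$, but it exceeds $n-1$ at $n^{-1/p}\one_I\in Ba(X^p_\F)$.
\end{proof}

Spreading cannot be omitted here. The $c_0$-sum of the spaces $\ell_p^n$, $n\in\nn$, comes from an unbounded compact family, and its ball has no extreme points. Compactness cannot be omitted either.

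\begin{proposition}
There is an unbounded spreading family $\F$ such that $X^p_\F$ fails the $\lambda$-property for every $1\le p<\infty$.
\end{proposition}

\begin{proof}
Let $a_n=4^{n-1}$, and let $h(k)=2^{-n}$ for $a_n\le k<a_{n+1}$. Let $\mathcal H$ be the regular family consisting of the singletons and the members of $\mathcal S_1$ contained in $[16,\infty)$. Put
$$\F=\mathcal H\cup\{F\text{ finite}:h(F)\le1\}.$$
This family is unbounded, and it is spreading because $h$ is non-increasing. Let $L=\bigcup_n\{a_n,a_n+1,a_n+2\}$ and $x=h^{1/p}\one_L\in\ell_p$. Since $h(L\cap[16,\infty))=3/4$, we have $x\in Ba(X^p_\F)$.

Suppose that $x=\lambda e+(1-\lambda)y$ with $e,y$ in the ball and $\lambda>0$. We show that $e$ is not extreme. Put $v=|e|^p$. If $A\subset\nn$ is any set with $h(A)\le1$, then $\|w\one_A\|_{\ell_p}\le\|w\|$ for all $w\in X^p_\F$. By the triangle inequality, $v(A)=1$ whenever $A\subset L$ and $h(A)=1$. Apply this to $M=\{a_n:n\in\nn\}$, and to the sets obtained from $M$ by replacing one point $a_n$ with $a_n+1$, with $a_n+2$, or with the pair $\{a_{n+1}+1,a_{n+1}+2\}$. We get
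$$v(M)=1,\qquad v(a_n)=v(a_n+1)=v(a_n+2)=2v(a_{n+1}).$$
Hence $v=h$ on $L$. Replacing $a_n$ in $M$ by an arbitrary $k\in[a_n,a_{n+1})$ then shows that $v\le h$ everywhere.

Apply Lemma \ref{gap} to $e\in Ba(X^p_{\mathcal H})$, obtaining $\varepsilon_e$ and $N_e$. If $F\in\mathcal H$ contains a point $k>N_e$, then $v(F)\le1-\varepsilon_e$. Otherwise we would have $v(F)=1$ and $v(k)=0$, and replacing $k$ by a large point of $L$ would give $\|e\|>1$. Choose $n\ge3$ with $a_n>N_e$. The set $[a_n,2a_n)$ belongs to $\mathcal H$ and its $h$-sum is $2^{n-2}>1$. So it contains a point $k$ with $v(k)<h(k)$. For small $\delta>0$, the sequences $|e\pm\delta e_k|^p$ are at most $h$ and have sum at most $1$ on each member of $\mathcal H$. Thus $e\pm\delta e_k\in Ba(X^p_\F)$.
\end{proof}

\section{Failure of the uniform $\lambda$-property}\label{sec-uniform}

Throughout this section $p=1$. We prove the following form of Theorem \ref{thmA}(3).

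\begin{theorem}\label{nonuniform}
If $\F$ is a spreading family, then $X_\F$ does not have the uniform $\lambda$-property.
\end{theorem}

Bounded families are compact, so they are covered by Theorem \ref{thmA}(1). For an unbounded spreading family $\F$ define
$$\mu(\F)=\inf\{\lambda(x):x\in Ba(X_\F)\text{ is non-negative, finitely supported and saturated}\}.$$
Such vectors exist by Proposition \ref{saturate}, so $0\le\mu(\F)\le1$. Write $r(k)=r(\{k\})$, and put
$$D=\{k:r(k)<\infty\},\qquad D_m=\{k:r(k)\le m\}\quad(m\ge0).$$
By (R3) the sequence $r(k)$ is non-decreasing, and it tends to infinity because $\F$ is unbounded. So $D$ is an initial segment of $\nn$, and each $D_m$ is a finite, possibly empty, initial segment. The proof rests on two lemmas.

\begin{lemma}\label{harmonic}
If no two-element subset of $D$ belongs to $\F$, then $\mu(\F)=0$.
\end{lemma}

\begin{proof}
Since $\F$ has two-element members, $D\ne\nn$. Let $N=\min(\nn\setminus D)$ and fix $n\in\nn$. By (R2) there is $G=\{g_1,\dots,g_n\}\subset(N,\infty)$ such that $G\cup\{N\}\in\F$, and such that $\{k\}\cup H\in\F$ whenever $k\in D$, $H\subset G$ and $|H|\le r(k)$. For a probability vector $t$ on $G$ let
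$$\sigma_i(t)=\max\{t(H):H\subset G,\ |H|\le i\},\qquad x_t=t+\sum_{k\in D}\big(1-\sigma_{r(k)}(t)\big)e_k.$$
A member of $\F$ has at most one point in $D$, so $x_t$ is in the ball. Each $k\in D$ lies in a member of $\A_{x_t}$, and $G\cup\{k\}\in\A_{x_t}$ for $k\ge N$. Hence $x_t$ is saturated.

Conversely, suppose that $w\ge0$ is saturated, is supported in $D\cup G$, and has $w(G)=1$. Then $w=x_t$ for $t=w\one_G$, because for $k\in D$
$$w(k)+\sigma_{r(k)}(t)=\max\{w(F):k\in F\in\F\}=1.$$

Given $t$, order $G$ so that $t$ is non-increasing, and let $H_j$ consist of the first $j$ points. Then $t$ is a convex combination of the vectors $t_j=\one_{H_j}/j$, $1\le j\le n$. For each $i$, the maxima defining $\sigma_i(t)$ and all the $\sigma_i(t_j)$ are attained at the same set. So $x_t$ is the corresponding convex combination of the $x_{t_j}$. Consequently, if $x_t$ is extreme, then $t=\one_H/|H|$ for some nonempty $H\subset G$.

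Now take $t(g_j)=c/j$, where $c=(\sum_{j\le n}1/j)^{-1}$, and let $x_t=\lambda e+(1-\lambda)y$ with $e$ extreme, $\|y\|\le1$ and $\lambda>0$. By Lemma \ref{face}, $e\in\Phi(x_t)$ and $\lambda e\le x_t$. By what we have just shown, $e\one_G=\one_H/|H|$ for some $H$. Therefore
$$\frac{\lambda}{|H|}\le\min_{g\in H}t(g)\le\frac{c}{|H|}.$$
Thus $\lambda(x_t)\le c$, and $c\to0$ as $n\to\infty$.
\end{proof}

\begin{lemma}\label{pyramid}
If some two-element subset of $D$ belongs to $\F$, then there is an unbounded spreading family $\G$ with
$$\mu(\F)\le\frac{\mu(\G)}{1+\mu(\G)}.$$
\end{lemma}

\begin{proof}
\emph{Step 1: the parameters.}
For nonempty $B\in\F$ with $B\subset D$, define
$$\varphi_B(s)=\sum_{k\in B}\big(1-r(k)s\big)+r(B)s.$$
If $|B|=1$, then $\varphi_B\equiv1$. If $|B|\ge2$, then $r(k)>r(B)$ for $k\in B$ by (R1). In that case $\varphi_B$ is strictly decreasing, and $\varphi_B(a_B)=1$ for a unique $a_B>0$.

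Let $m\ge1$ be least such that some $B\in\F$ with $B\subset D_m$ and $|B|\ge2$ has $a_B\ge1/(m+1)$. The hypothesis guarantees that $m$ exists. Put
$$a=\max\{a_B:B\in\F,\ B\subset D_m,\ |B|\ge2\},\qquad b=1-ma,$$
and let $B_0$ attain the maximum. We claim that
\begin{equation}\label{range}
\frac1{m+1}\le a<\frac1m,\quad\text{and so}\quad 0<b\le a.
\end{equation}
Only $a<1/m$ needs proof. Let $B\in\F$ with $B\subset D_m$ and $|B|\ge2$. We show that $\varphi_B(1/m)<1$. If $B\subset D_{m-1}$, then $m\ge2$, and the inequality follows from the minimality of $m$. Otherwise $B'=B\cap D_{m-1}$ is a proper subset of $B$, and $1-r(k)/m=0$ for $k\in B\setminus B'$. If $B'=\emptyset$, then $\varphi_B(1/m)=r(B)/m<1$. If $B'\ne\emptyset$, then $r(B)<r(B')$, so $\varphi_B(1/m)<\varphi_{B'}(1/m)\le1$. This proves \eqref{range}.

Define
$$\G=\{A\in\F:A\cap D_m=\emptyset,\ r(A)\ge m\}.$$
By (R1) and (R3), $\G$ is a spreading family on $\nn\setminus D_m$, a set we may identify with $\nn$ by a shift. It is unbounded, because deleting $D_m$ and $m$ further points from a large member of $\F$ leaves a member of $\G$.

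\smallskip
\emph{Step 2: the vector.}
Fix a non-negative, finitely supported, saturated $z\in Ba(X_\G)$. Both $\Phi(z)$ and $\lambda(z)$ are computed in $X_\G$. Let $Z=\supp z$ and $N=1+\max Z$. By (R2) there is $G\subset(N,\infty)$ with $|G|=m$ such that
\begin{equation}\label{far}
A\cup H\in\F\quad\text{whenever }A\in\F,\ A\subset[1,N],\ H\subset G,\ |H|\le r(A).
\end{equation}
For $s\in\mathbb R$ and $y\in\Phi(z)$ put
$$v(s,y)=\sum_{k\in D_m}\big(1-r(k)s\big)e_k+(1-ms)y+s\one_G.$$
This is affine in each variable.

We check that $v=v(s,y)$ lies in $Ba(X_\F)$ when $a\le s\le1/m$. For such $s$ we have $v\ge0$ and $1-ms\le s$, so the coordinates of $v$ in $Z\cup G$ are at most $s$. Let $F\in\F$, and let $B$, $A$, $H$ be its intersections with $D_m$, $Z$, $G$. If $B\ne\emptyset$, then $|A|+|H|\le r(B)$, and so $v(F)\le\varphi_B(s)\le1$. If $B=\emptyset$, then $r(A)\ge|H|$. By (R1), deleting at most $m-|H|$ points from $A$ leaves a member of $\G$. Hence $y(A)\le1+m-|H|$, and
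$$v(F)\le(1-ms)(1+m-|H|)+s|H|\le(1-ms)+s(m-|H|)+s|H|=1.$$

Let $\theta=1/(1+\lambda(z))$, which lies in $(0,1)$ by Lemma \ref{face}, and put
$$x=\theta\,v(a,z)+(1-\theta)\,v(1/m,z)\in Ba(X_\F).$$
By \eqref{far}, $\A_x$ contains
\begin{itemize}
\item[(i)] the sets $\{k\}\cup H$ with $k\in D_m$, $H\subset G$ and $|H|=r(k)$;
\item[(ii)] the sets $A\cup G$ with $A\in\A_z$ and $A\subset[1,N]$.
\end{itemize}
Each $k\in[1,N]\setminus D_m$ lies in some $A\in\A_z$ with $A\subset Z\cup\{k\}$. So the sets in (i) and (ii) cover $[1,N]\cup G$. Since $x(N)=0$, in a set of type (ii) containing $N$ we may replace $N$ by any larger point outside $G$ and remain in $\A_x$. Hence $x$ is saturated.

\smallskip
\emph{Step 3: the face $\Phi(x)$.}
For $w\in\Phi(x)$ let $\tau(w)=(1-w(G))/b$. The function $\tau$ is affine and non-negative, and $\tau(x)=\theta$. Fix $w\in\Phi(x)$ and write $\tau=\tau(w)$. By Lemma \ref{face}, $w$ is non-negative and supported in $D_m\cup Z\cup G$. If $A\in\G$ and $A\subset Z$, then $w(A)\le\tau b$ by \eqref{far}. By (ii), equality holds when $A\in\A_z$. Therefore
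\begin{equation}\label{tail}
w\one_Z=\tau b\,y\quad\text{for some }y\in\Phi(z).
\end{equation}
(If $\tau=0$, take $y=z$.) We claim that $\tau\le1$ and that
\begin{equation}\label{split}
w=\tau\,v(a,y)+(1-\tau)w_0\quad\text{for some }w_0\in Ba(X_\F)\text{ with }w_0(G)=1.
\end{equation}

Suppose first that $0<r(k)<m$ for some $k$. By (i), all $r(k)$-element subsets of $G$ have the same $w$-sum. So $w$ has a constant value $s$ on $G$, and $1-ms=\tau b$. By (i) and \eqref{tail}, $w=v(s,y)$. Taking $H\subset G$ with $|H|=r(B_0)$, we get $\varphi_{B_0}(s)=w(B_0\cup H)\le1$, that is, $s\ge a$. Hence $\tau\le1$, and \eqref{split} holds with $w_0=v(1/m,y)$.

In the remaining case, $r(k)\in\{0,m\}$ for all $k\in D_m$. Then $r(k)=m$ on $B_0$. By \eqref{range} and (R1),
$$1\le\varphi_{B_0}\Big(\frac1{m+1}\Big)=\frac{|B_0|+r(B_0)}{m+1}\le1.$$
Thus $a=b=1/(m+1)$, and a two-element subset $B$ of $B_0$ has $r(B)\ge m-1$. By (i), $w=1$ on $D_0$ and $w=\tau b$ on $D_m\setminus D_0$. For $g\in G$ we have $B\cup(G\setminus\{g\})\in\F$. Hence $2\tau b+(1-\tau b)-w(g)\le1$, that is, $w(g)\ge\tau b$. Now
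$$w-\tau\,v(a,y)=(1-\tau)\one_{D_0}+\sum_{g\in G}\big(w(g)-\tau b\big)e_g.$$
The coefficients in the last sum are non-negative and add up to $1-(m+1)\tau b=1-\tau$. So $\tau\le1$, and \eqref{split} holds with $w_0=\one_{D_0}+t$ for a probability vector $t$ on $G$. This $w_0$ is in the ball because the points of $D_0$ lie in no two-element member of $\F$.

\smallskip
\emph{Step 4: the estimate.}
Let $x=\lambda e+(1-\lambda)w$ with $e\in E(X_\F)$, $\|w\|\le1$ and $\lambda>0$. Since $x$ is not extreme, $\lambda<1$. Hence $e,w\in\Phi(x)$ and
\begin{equation}\label{theta}
\theta=\lambda\tau(e)+(1-\lambda)\tau(w).
\end{equation}
The two vectors on the right of \eqref{split} are distinct, since their sums over $G$ are $ma<1$ and $1$. As $e$ is extreme, it follows that $\tau(e)\in\{0,1\}$.

If $\tau(e)=0$, then \eqref{theta} gives $\lambda\le1-\theta$. If $\tau(e)=1$, then $e=v(a,y)$ for some $y\in\Phi(z)$. The map $v(a,\cdot)$ is an affine injection of $\Phi(z)$ into $Ba(X_\F)$. So $y$ is a vertex of $\Phi(z)$, and $y\in E(X_\G)$. Restricting to $Z$ and using \eqref{tail} for $w$, we obtain $y'\in\Phi(z)$ with
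$$z=\frac{\lambda}{\theta}\,y+\frac{(1-\lambda)\tau(w)}{\theta}\,y'.$$
By \eqref{theta} this is a convex combination, so $\lambda\le\theta\lambda(z)$. In both cases $\lambda\le\lambda(z)/(1+\lambda(z))$. Thus $\mu(\F)\le\lambda(z)/(1+\lambda(z))$, and we take the infimum over $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonuniform}]
Let $\mu^*\in[0,1]$ be the supremum of $\mu(\F)$ over all unbounded spreading families. Lemmas \ref{harmonic} and \ref{pyramid} give $\mu^*\le\mu^*/(1+\mu^*)$. Hence $\mu^*=0$.
\end{proof}

\section{Polyhedrality}\label{sec-poly}

We now prove Theorem \ref{thmB}. In a spreading family, a single non-maximal set in $\A_x$ forces every vector in the face of $x$ to vanish from some point on. In the family built below, different members of $\A_e$ control different coordinates, and only $e$ itself satisfies all the resulting equations. This leaves room to complete every other rational point of the ball to an extreme point.

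\begin{proof}[Proof of Theorem \ref{thmB}]
Let $(q_n)$ list the non-negative, finitely supported rational vectors, each infinitely often. Put $N_0=0$ and $\F_0=\{\emptyset\}$. We construct integers $N_1<N_2<\cdots$, families $\F_n$ on $[1,N_n]$, non-negative vectors $u_n\in\mathbb R^{N_n}$, collections $\T_n\subset\F_n$ and sets $H_n\in\T_n$ such that:
\begin{itemize}
\item[(a)] the members of $\F_n$ contained in $[1,N_{n-1}]$ are exactly those of $\F_{n-1}$;
\item[(b)] $u_n(F)\le1$ for $F\in\F_n$, and $u_n$ is the unique $w\in\mathbb R^{N_n}$ with $w(T)=1$ for all $T\in\T_n$;
\item[(c)] if $j<n$ and $N_{n-1}<k\le N_n$, then $T\cup\{k\}\in\F_n$ for some $T\in\T_j$.
\end{itemize}

At stage $n$, put $c_n=N_{n-1}+1$. Form $\F_n'$ by adding to $\F_{n-1}$ all subsets of the sets
$$H_j\cup\{c_n\}\quad(j<n),\qquad\{c_i:i\in A\}\quad(A\in\G,\ A\subset[1,n]).$$
Call $q_n$ \emph{admissible} if it is supported in $[1,c_n]$, satisfies $q_n(F)\le1$ for all $F\in\F_n'$, and differs from $u_1,\dots,u_{n-1}$. Let $q=q_n$ if $q_n$ is admissible, and let $q=0$ otherwise.

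For each $j<n$ there is $T_j\in\T_j$ with $q(T_j)<1$. Otherwise (b) would give $q=u_j$ on $[1,N_j]$. Then (c) and the set $H_j\cup\{c_n\}$ would force $q=0$ on $(N_j,c_n]$, so that $q=u_j$. This is impossible, by admissibility and because $u_j\ne0$.

Let $d\in\nn$ be a common denominator of the coordinates of $q$, and define
$$N_n=c_n+d+1,\qquad I_n=(c_n,N_n],\qquad u_n=q+\tfrac1d\one_{I_n},$$
$$\T_n=\{T\subset[1,N_n]:|T\setminus I_n|\le1,\ u_n(T)=1\}.$$
Let $H_n$ be any $d$-element subset of $I_n$. Form $\F_n$ by adding to $\F_n'$ all subsets of the members of $\T_n$ and all subsets of the sets $T_j\cup\{k\}$ with $j<n$ and $k\in I_n$.

Conditions (a) and (c) are clear. Since $q(T_j)$ is a multiple of $1/d$ smaller than $1$, we have $u_n(T_j\cup\{k\})\le1$. So $u_n(F)\le1$ for all $F\in\F_n$. Suppose that $w(T)=1$ for all $T\in\T_n$. Every $d$-element subset of the $(d+1)$-element set $I_n$ is in $\T_n$, so $w=1/d$ on $I_n$. For $i\le c_n$ and $H\subset I_n$ with $|H|=d(1-q(i))$, we have $\{i\}\cup H\in\T_n$. Hence $w(i)=q(i)$. This proves (b).

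Let $\F=\bigcup_n\F_n$. Each member of $\F$ is of one of two kinds. Either it equals $\{c_i:i\in A\}$ for some $A\in\G$, or it contains at most one of the points $c_i$ and lies in a single interval $I_j$ once its least and greatest elements are deleted. It follows that $\F$ is compact and that $\{c_i:i\in A\}\in\F$ exactly when $A\in\G$.

By (a) and (b), $u_n\in Ba(X_\F)$. If $u_n=\frac12(y+z)$ with $y,z$ in the ball, then $y(T)=1$ for all $T\in\T_n$. So $y=u_n$ on $[1,N_n]$ by (b), and $y=0$ beyond $N_n$ by (c). Thus $u_n\in E(X_\F)$.

\smallskip
We prove (1). Let $q\in Ba(X_\F)$ be non-negative, rational and finitely supported. Either $q$ is one of the $u_j$, or $q=q_n$ is admissible at some stage $n$. In the second case $q$ is the midpoint of the extreme points $q\pm\frac1d\one_{I_n}$. Changing signs, we see that every finitely supported rational point of the ball lies in $\frac12(E(X_\F)+E(X_\F))$. These points are dense in the ball.

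For (2), let $x\in Ba(X_\F)$ be supported in $[1,N]$, and let $0<\theta<1$. The set $Ba(X_\F)\cap\mathbb R^N$ is a polytope with rational vertices. So $x=\sum_i t_iv_i$ is a finite convex combination of rational points $v_i$ of the ball, with all $t_i>0$. Choose a rational probability vector $(t_i')$ with $\theta t_i'\le t_i$, and put $q=\sum_i t_i'v_i$. Then $x=\theta q+(1-\theta)w$ with $w$ in the ball. By \eqref{concave} and the preceding paragraph, $\lambda(x)\ge\theta\lambda(q)\ge\theta/2$. Let $\theta\to1$, and then use Lemma \ref{gap}(3) to pass to arbitrary $x$.

For (3) we repeat the argument of \cite[Theorem 4.5]{ABC}. Since $\F$ is compact, each $f\in E(X_\F^*)$ has the form $\sum_{i\in F}\pm e_i^*$ with $F\in\F$ \cite[Proposition 2.4]{Zoo}. Given $x\in S(X_\F)$, let $F^+=\{i\in F:f(e_i)x(i)>0\}$. If $F^+\in\A_x$, then $x$ vanishes on $F\setminus F^+$, and $f(x)=1$. Otherwise $f(x)\le|x|(F^+)\le1-\varepsilon_x$ by Lemma \ref{gap}(1).

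Finally we prove (4). Let $v\in Ba(X_\F)$ be non-negative and saturated, hence finitely supported. A rational point $q$ of $\Phi(v)$ is saturated by Lemma \ref{face}, so no vector $q+\frac1d\one_{I_n}$ lies in the ball. By the proof of (1), $q$ is one of the $u_j$, and so it is extreme. The vertices of $\Phi(v)$ are rational, and the midpoint of two distinct vertices would be a rational point that is not extreme. Hence $\Phi(v)=\{v\}$, and $v$ is rational. Now take distinct $i,j$ with $\{i,j\}\in\F$, and an irrational $s\in(0,1)$. Any $v\ge se_i+(1-s)e_j$ in the ball has $v(i)=s$, so it is not saturated. Thus $\F$ fails the saturation property, and Theorem \ref{criterion} applies.
\end{proof}

\section{The dual spaces}\label{sec-dual}

For $\mathcal S_1$, Beanland and Chu \cite{BC} average the functionals of disjoint maximal sets. In a general compact family we use maximal sets with a common root, and show that their functionals span a face of the dual ball.

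\begin{proof}[Proof of Theorem \ref{thmC}]
Consider the sets that are contained in infinitely many members of $\F$. The empty set is one of them, and by compactness there is a maximal one, say $R$. Every member of $\F$ lies in a maximal member, so infinitely many maximal members contain $R$. On the other hand, for $k\notin R$ only finitely many members contain $R\cup\{k\}$.

Fix $n\in\nn$. We choose maximal members $F_j=R\cup G_j$, $1\le j\le n$, with $G_j$ nonempty and disjoint from $R$, such that no member of $\F$ containing $R$ meets two of the $G_j$. Suppose that $G_1,\dots,G_{j-1}$ have been chosen. The union $U$ of the members that contain $R$ and meet $G_1\cup\dots\cup G_{j-1}$ is finite. Only finitely many members containing $R$ meet $U\setminus R$, so we can take $F_j$ disjoint from $U\setminus R$.

Put
$$u=\frac1{n|R|+1}\Big(n\one_R+\sum_{j=1}^n\frac{\one_{G_j}}{|G_j|}\Big),\qquad x=u^{1/p}.$$
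If $F\in\F$ contains $R$, then $u(F)\le1$, with equality exactly when $F$ is one of the $F_j$. If $F$ does not contain $R$, then $u(F)\le n|R|/(n|R|+1)<1$. Hence $\|x\|=1$ and $\A_x=\{F_1,\dots,F_n\}$.

By Lemma \ref{gap}(1), $\|w\|=\max_j\|w\one_{F_j}\|_{\ell_p}$ for all $w$ near $x$. The $j$-th of these seminorms is differentiable at $x$, with derivative
$$f_j=\sum_{i\in F_j}x(i)^{p-1}e_i^*.$$
Moreover $\|f_j\|=f_j(x)=1$. If $\|g\|=g(x)=1$, then for every $w$
$$g(w)\le\lim_{t\downarrow0}\frac{\|x+tw\|-1}{t}=\max_jf_j(w).$$
By the Hahn--Banach theorem, $g$ is a convex combination of the $f_j$. So the face of the dual ball exposed by $x$ is the convex hull of $f_1,\dots,f_n$.

Let $f=\frac1n\sum_jf_j$, and suppose that $f=\lambda e+(1-\lambda)g$ with $e$ extreme, $\|g\|\le1$ and $\lambda>0$. Then $e=f_j$ for some $j$, and $(1-\lambda)g$ has non-negative coordinates. For $i\in G_j$ we get
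$$\lambda f_j(e_i)\le f(e_i)=\tfrac1nf_j(e_i),$$
and $f_j(e_i)>0$. Hence $\lambda(f)\le1/n$, and $n$ was arbitrary.
\end{proof}

\end{document}
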